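\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proofclaim}{\begin{proof}[Proof of Claim]}{\end{proof}}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\roman*)}}

\newcommand{\eps}{\varepsilon}
\newcommand{\wt}[1]{\|#1\|}

\title{Ramsey numbers of double stars with many colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The double star $S_{n,m}$ is obtained by joining the centers of two disjoint stars with $n$ and $m$ leaves. We prove that there is a constant $C$ such that, whenever $n\ge m$ and $r\ge Cn/m$, the $r$-color Ramsey number of $S_{n,m}$ is at most $(r-1)(n+m+2)+1$. This is asymptotically best possible if $n=m$ or if $r-1$ is a prime power. In particular, $R_r(S_{n,n})=(2r-2)n+O(r)$ for every $r\ge C$, which closes, for all but finitely many $r$, a gap left by Bal, DeBiasio and Oren-Dahan.
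\end{abstract}

\section{Introduction}

For a graph $H$, the \emph{$r$-color Ramsey number} $R_r(H)$ is the least order of a complete graph in which every $r$-coloring of the edges yields a monochromatic copy of $H$. For $n\ge m\ge1$, the \emph{double star} $S_{n,m}$ is the tree with two adjacent centers, one carrying $n$ leaves and the other $m$ leaves. It is \emph{balanced} if $n=m$. Grossman, Harary and Klawe~\cite{GHK} proved that $R_2(S_{n,n})=3n+2$, and Norin, Sun and Zhao~\cite{NSZ} showed that unbalanced double stars behave irregularly even for two colors. For general $r$, applying the Erd\H{o}s--S\'os theorem (see~\cite{Wood}) to the most frequent color gives $R_r(S_{n,m})\le r(n+m)+2$. Ruotolo and Song~\cite{RS} determined $R_r(S_{n,m})$ when $r$ is odd and $n$ is large in terms of $m$ and $r$; see also Niu~\cite{Niu} for the unbalanced case.

There is a natural reason to expect the factor $r-1$ rather than $r$. Gy\'arf\'as~\cite{Gy} proved that every $r$-coloring of $K_k$ has a monochromatic component on at least $k/(r-1)$ vertices, and he later asked~\cite{Gy2} whether, for $r\ge3$, one can always find a monochromatic double star of this order. Gy\'arf\'as and S\'ark\"ozy~\cite{GS} found one of order at least $k(r+1)/r^2$, S\'ark\"ozy~\cite{Sa} improved this slightly, and Letzter~\cite{Le} obtained $k/(r-1)$ for triple stars. These results give no control over the shape of the tree, so they do not bound $R_r(S_{n,m})$ from above. Bal, DeBiasio and Oren-Dahan~\cite{BDO} took up the balanced case and proved that
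\begin{equation}\label{eq:BDO}
(r-1)2n+1\le R_r(S_{n,n})\le \left(r-\tfrac12\right)(2n+2)-1 .
\end{equation}
The same gap, between $r-1$ and $r-\frac12$, separates the known bounds for paths~\cite{KS,SYXL}.

\begin{problem}\label{prob}
For $r\ge3$, determine $R_r(S_{n,n})$ asymptotically as $n\to\infty$.
\end{problem}

To our knowledge, Problem~\ref{prob} was open for every $r\geq 3$. We solve it for all large $r$, by means of a bound which also covers unbalanced double stars.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that, for all integers $n\ge m\ge1$ and $r\ge Cn/m$,
\[
R_r(S_{n,m})\le (r-1)(n+m+2)+1 .
\]
\end{theorem}

Since $R_r(S_{n,m})\ge R_r(K_{1,n+1})>rn$, the hypothesis on $r$ is of the right order for large $m$. Our constant $C$ is large, and Problem~\ref{prob} remains open for $3\le r<C$. Two known colorings (see~\cite{BDO} and~\cite{Gy}) show that the bound is asymptotically sharp.

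\begin{example}\label{ex}
Let $r\ge3$ and $n\ge m\ge1$.
\begin{enumerate}
\item $R_r(S_{n,n})>2(r-1)n$.
\item If $r-1$ is a prime power, then $R_r(S_{n,m})>(r-1)(n+m+3-r)$.
\end{enumerate}
\end{example}

\begin{proof}
(i) Take disjoint sets $B_1,\dots,B_{r-1}$ of size $2n$ and use color $r$ inside them. Between $B_i$ and $B_j$, give color $i$ to an $n$-regular bipartite graph and color $j$ to the remaining edges. The components of color $r$ are too small, and every edge of a color $i<r$ has an end with only $n$ neighbors in that color.

(ii) Replace each point of an affine plane of order $r-1$ by $\lfloor (n+m+1)/(r-1)\rfloor$ vertices. Color an edge between different points by the parallel class of the line through them, and color the other edges arbitrarily. Every monochromatic component has at most $n+m+1$ vertices.
\end{proof}

\begin{corollary}
If $r\ge C$, then $R_r(S_{n,n})=(2r-2)n+O(r)$. If $r\ge Cn/m$ and $r-1$ is a prime power, then $R_r(S_{n,m})=(r-1)(n+m)+O(r^2)$.
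\end{corollary}

The first coloring contains monochromatic stars with $(r-2)n$ leaves. So the difficulty in Theorem~\ref{thm:main} is not only to find a large double star, but also to deal with colorings whose large double stars all have the wrong shape.

Our argument has parallels with the work of DeBiasio and Lo~\cite{DL} on spanning trees with few branch vertices. They split a dense graph along sparse cuts. They also observe that an ordinary reduced graph forgets the sizes of stars, and they repair this with a ``fractional-random'' reduced graph which retains the densities. We likewise split a color class along sparse cuts and measure stars by their densities to the parts, although we need neither regularity nor absorption. Section~\ref{sec:overview} outlines the argument. In Section~\ref{sec:waste} we state three lemmas and derive Theorem~\ref{thm:main} from them, and the lemmas are proved in Sections~\ref{sec:root} and~\ref{sec:cuts}. In Section~\ref{sec:bip} we use the fractional-random idea to improve the lower bound in the bipartite version of Problem~\ref{prob}.

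\subsection{Notation}

We give all vertices of a finite set $V$ the same positive weight $\omega$. The \emph{weight} of $A\subseteq V$ is $\wt A=\omega|A|$, and $\int_A f$ stands for $\omega\sum_{v\in A}f(v)$. We omit $A$ when $A=V$. The weight of a set of ordered pairs is $\omega^2$ times its size. Edges are always weighed as ordered pairs, so an edge which is not a loop is counted twice. We write $N_i(v)$ for the neighborhood of $v$ in color $i$, and we put $d_i(v)=\wt{N_i(v)}$ and $d_i(v,A)=\wt{N_i(v)\cap A}$. All constants implied by $O(\cdot)$ are absolute.

\section{Overview of the proof}\label{sec:overview}

We scale the weights so that the double star has weight about $2$ and the host graph has weight $2(r-1)$. In a coloring without the double star, each vertex can account for at most $2$ in each color, provided that the edges at a vertex of very large degree, a \emph{hub}, are charged to their other ends. Comparing $2r$ with $2(r-1)$, we see that the average vertex wastes exactly $2$. The two colorings in Example~\ref{ex} waste this amount in different ways. In the first, every vertex is a hub in one color. In the second there are no hubs, and the waste comes from overlaps between monochromatic components.

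We first show that these two behaviors cannot be mixed: either very few vertices are hubs or almost all are. For this we partition the graph by the colors at one vertex and study the densities to the resulting parts. If almost all vertices are hubs, the same partition shows that the coloring would have to resemble Example~\ref{ex}(i), but with the cliques in distinct colors. That turns out to be impossible.

If there are few hubs, we choose the best behaved color and split it into small clusters with few edges between them. The other $r-1$ colors must cover the remaining pairs. We bound each of them by the Cauchy--Schwarz argument of Mubayi~\cite{Mu} and of Liu, Morris and Prince~\cite{LMP}, keeping the variance term as in~\cite{DKS}. Irregular vertices in these $r-1$ colors lose more than irregular vertices in the chosen color can gain. Hence there are none, and the count gives a contradiction. Accounting for lost edges color by color is also the approach taken for paths in~\cite{DJR,KS}.

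\section{Hubs and waste}\label{sec:waste}

Let $C$ be sufficiently large. Until the end of Section~\ref{sec:cuts} we suppose, for a contradiction, that $r\ge Cn/m$ and that the complete graph on a set $V$ of $(r-1)(n+m+2)+1$ vertices is $r$-colored with no monochromatic $S_{n,m}$. At each vertex we add a loop, in a color which is least frequent at that vertex. Put
\[
N=2(r-1),\qquad \omega=\frac{N}{|V|}<\frac{2}{n+m+2},\qquad \mu=\frac{2(m+1)}{n+m+2},\qquad L=\frac1\mu .
\]
Thus $\sum_i d_i(v)=\wt V=N$ for every $v$. Also $m/n\le\mu\le1$, so $L\ge1$ and $r\ge CL$.

\begin{observation}\label{obs:union}
Let $uv$ be an edge of color $i$, possibly a loop. If $d_i(u)\ge2-\mu$ and $d_i(v)\ge\mu$, then $\wt{N_i(u)\cup N_i(v)}<2$.
\end{observation}

\begin{proof}
A set of at most $n+m+2$ vertices has weight less than $2$. If $u=v$, then $|N_i(u)|\le n+m+2$ by the choice of the color of the loop. If $u\ne v$, then $N_i(u)\setminus\{u,v\}$ has at least $n$ vertices and $N_i(v)\setminus\{u,v\}$ has at least $m$. Were their union to have $n+m$ vertices or more, Hall's theorem would give a copy of $S_{n,m}$.
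\end{proof}

A \emph{slot} is a pair $(v,i)$ consisting of a vertex and a color, and it has weight $\omega$. We call the slot, and also the vertex $v$ in color $i$,
\[
\text{a \emph{hub} if } d_i(v)\ge2,\qquad \text{\emph{core} if } 2-\mu\le d_i(v)<2,\qquad \text{\emph{light} if } d_i(v)<2-\mu .
\]
An edge of color $i$ is a \emph{hub edge} if one of its ends is a hub in color $i$, a \emph{core edge} if both ends are core in color $i$, and \emph{stray} otherwise. By Observation~\ref{obs:union}, the other end of a hub edge has degree less than $\mu$ in that color, and so is light. In particular no loop is a hub edge. Moreover,
\begin{equation}\label{eq:core}
\wt{N_i(u)\cup N_i(v)}<2\quad\text{for every core edge $uv$ of color $i$.}
\end{equation}

An ordered pair $(u,v)$ of color $i$ gives the slot $(u,i)$ a \emph{credit} of $\omega$, except that a hub edge gives $2\omega$ to its light end and nothing to its hub. Thus, for every $A\subseteq V$, the credit arising from pairs inside $A$ integrates to $\wt A^2$. The \emph{waste} $w_i(v)$ of a slot is $2$ minus its total credit. Explicitly, if $z_i(v)$ is the weight of the set of hubs of color $i$ in $N_i(v)$, then
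\[
w_i(v)=2\ \text{ for a hub},\qquad w_i(v)=2-d_i(v)-z_i(v)\ \text{ otherwise.}
\]

Consider a light slot. If $z_i(v)=0$, then $w_i(v)>\mu$. If $z_i(v)>0$, then $d_i(v)<\mu\le1$, so $w_i(v)$ exceeds each of $d_i(v)-z_i(v)$, $1-z_i(v)$ and $2-2\mu$. Hence every slot has positive waste, and every light slot satisfies
\begin{equation}\label{eq:light}
d_i(v)-z_i(v)\le2Lw_i(v),\qquad 1\le Lw_i(v)+z_i(v),\qquad w_i(v)\ge\min\{\mu,2-2\mu\}.
\end{equation}

Let $X$ be the set of vertices which are hubs in some color, let $Y=V\setminus X$, and put $\xi=\wt X$ and $\eta=\wt Y$. The total waste is
\begin{equation}\label{eq:total}
\sum_i\int w_i=2rN-N^2=2N=2\xi+2\eta .
\end{equation}

\begin{observation}\label{obs:basic}
The following hold.
\begin{enumerate}
\item The core and light slots have total waste at most $2\eta$, and $\eta>0$.
\item The vertices which are hubs in two or more colors have weight at most $\eta$.
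\item The stray edges have weight at most $8L\eta$.
\item On average over $y\in Y$, the vertices $v$ for which $yv$ is not a core edge have weight at most $10L$.
\end{enumerate}
\end{observation}

\begin{proof}
One hub slot at each vertex of $X$ accounts for $2\xi$ in~\eqref{eq:total}. This gives (i) and (ii), where $\eta>0$ because the slot containing a loop is not a hub and has positive waste. A stray edge has a light end and no hub end, so (iii) follows from (i) and~\eqref{eq:light}. For $y\in Y$ we have $0<\sum_iw_i(y)=2-\sum_iz_i(y)$. So the hub edges contribute less than $2$ in (iv), and the stray edges contribute at most $8L$ on average.
\end{proof}

The next lemma says that one of $X$ and $Y$ is small, and the two after it say that neither can be.

\begin{lemma}\label{lem:dich}
Either $\xi\le74L$ or $\eta\le96L/r$.
\end{lemma}

\begin{lemma}\label{lem:many}
We have $\eta>96L/r$.
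\end{lemma}

\begin{lemma}\label{lem:few}
We have $\xi>74L$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:dich}, \ref{lem:many} and~\ref{lem:few} cannot all hold, so the coloring fixed at the start of this section does not exist.
\end{proof}

\section{The neighborhoods of a single vertex}\label{sec:root}

In this section we prove Lemmas~\ref{lem:dich} and~\ref{lem:many}. Let $K_i$ be the set of vertices which are core in color $i$, and let $T=\sum_i\wt{K_i}$. We bound $T$ from both sides in terms of $\eta$.

\begin{lemma}\label{lem:Tlow}
We have $T\ge (N-10L)^2\eta/(2\eta+4)$.
\end{lemma}

\begin{proof}
Let $g_i(v)$ be the weight of the set of $y\in Y$ such that $yv$ is a core edge of color $i$. Then $g_i$ vanishes outside $K_i$, and $\sum_i\int g_i\ge(N-10L)\eta$ by Observation~\ref{obs:basic}(iv). If $yv$ is a core edge of color $i$, then~\eqref{eq:core} gives $g_i(v)\le d_i(y,Y)+2-d_i(y)$. Integrating over all such edges with $y\in Y$, we get
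\[
\sum_i\int g_i^2\le 2\int_Y\sum_i\big(d_i(y,Y)+2-d_i(y)\big)=2\eta(\eta+2).
\]
Here we used that $d_i(y)<2$ for all $y\in Y$ and all $i$. The lemma follows by the Cauchy--Schwarz inequality.
\end{proof}

Fix a vertex $y\in Y$ which is no worse than the average in Observation~\ref{obs:basic}(iv). For each color $c$, let $A_c$ be the set of vertices joined to $y$ by a core edge of color $c$, and let $A_0$ be the set of remaining vertices. Then
\[
A_c\subseteq K_c,\qquad \wt{A_c}<2,\qquad \wt{A_0}\le10L .
\]
The letters $c$ and $i$ always denote colors, and never $0$. For $v\in K_i$, put
\[
p_i(v)=\sum_{c\ne i\,:\,v\notin A_c}d_i(v,A_c\cap K_i).
\]

\begin{lemma}\label{lem:Tup}
We have $\sum_i\int_{K_i}p_i^2\le4r\eta$ and $T\le r\eta+24LN$.
\end{lemma}

\begin{proof}
Fix $c$ and put $a=\wt{A_c}$. For $u\in A_c$ and $i\ne c$, let $P_i(u)=d_i(u,V\setminus A_c)$. We bound the credit which $u$ receives from pairs leaving $A_c$. In color $c$ it is at most $2-a$, by~\eqref{eq:core} applied to $yu$. In a color $i\ne c$ it is $0$ if $u$ is a hub, $P_i(u)$ if $u$ is core, and at most $2$ if $u$ is light. The credit from pairs inside $A_c$ integrates to $a^2$. Since $a^2+a(2-a)+2(r-1)a=2ra$, it follows that
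\[
\sum_i\int_{A_c}w_i\ge 2\wt{A_c\cap X}+\sum_{i\ne c}\int_{A_c\cap K_i}(2-P_i).
\]
Also $\sum_i\int_{A_0}w_i\ge2\wt{A_0\cap X}$. Adding these inequalities and using~\eqref{eq:total}, we obtain
\begin{equation}\label{eq:loss}
\sum_c\sum_{i\ne c}\int_{A_c\cap K_i}(2-P_i)\le2\eta .
\end{equation}

Let $i\ne c$, and let $uv$ be a core edge of color $i$ with $u\in A_c$ and $v\notin A_c$. By~\eqref{eq:core}, we have $d_i(v,A_c\cap K_i)\le2-P_i(u)$. Integrating over all such edges gives
\[
\int_{K_i\setminus A_c}d_i(v,A_c\cap K_i)^2\le2\int_{A_c\cap K_i}(2-P_i).
\]
Since $p_i(v)$ is a sum of at most $r$ terms, the first assertion now follows from~\eqref{eq:loss} and the Cauchy--Schwarz inequality.

For $v\in K_i$, the quantity $2-p_i(v)$ equals $w_i(v)$ plus the weight of the neighbors of $v$ in color $i$ which are not counted by $p_i(v)$. Such a neighbor is light in color $i$, or lies in $A_0$, or lies in $A_i$, or lies in the same set $A_c$ as $v$. Over all core slots, these four kinds contribute at most $8L\eta$, $10LN$, $\sum_i2\wt{A_i}\le2N$ and $2N$ respectively. Hence $\sum_i\int_{K_i}(2-p_i)\le24LN$. As $p_i^2\ge4-4(2-p_i)$, we get $4T-96LN\le4r\eta$.
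\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dich}]
By Lemmas~\ref{lem:Tlow} and~\ref{lem:Tup}, and since $2r=N+2$ and $\eta\le N$,
\[
(N^2-20LN)\eta\le(2\eta+4)(r\eta+24LN)\le N\eta^2+5N\eta+48LN\eta+96LN .
\]
Dividing by $N$ gives $\eta(\xi-73L)\le96L$. If $\xi>74L$, then $\eta<96$. In that case $\xi-73L\ge N-96-73L\ge r$, and so $\eta\le96L/r$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:many}]
Suppose that $\eta\le96L/r$. Then $T\le50Lr$ by Lemma~\ref{lem:Tup}.

If $\mu\le1/2$, then by~\eqref{eq:light} every light slot has waste at least $\mu$, so the light slots have weight at most $2L\eta\le2LN$. The hub slots have weight at most $N$ by~\eqref{eq:total}. Thus $T\ge rN-3LN\ge r^2>50Lr$, a contradiction. Therefore $L<2$, and so
\[
\eta=O(1/r),\qquad T=O(r),\qquad \wt{A_0}=O(1).
\]

Let $U$ be the set of vertices outside $A_0$ which are hubs in exactly one color. By Observation~\ref{obs:basic}(ii), we have $\wt U=2r-O(1)$. Call a pair in $U\times U$ \emph{exceptional} if its ends lie in different sets $A_c$ and it is not a hub edge. An exceptional core edge of color $i$ is counted by $p_i$ at one of its ends at least. So Lemma~\ref{lem:Tup} and Observation~\ref{obs:basic}(iii) show that the exceptional pairs have weight at most
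\begin{equation}\label{eq:exc}
2\sum_i\int_{K_i}p_i+8L\eta\le2\sqrt{T\cdot4r\eta}+8L\eta=O(\sqrt r).
\end{equation}

Let $B_i$ be the set of vertices in $U$ which are hubs in color $i$. Put $b_i=\wt{B_i}$ and $t_i=\max_c\wt{B_i\cap A_c}<2$, and let $I=\{i:t_i>3/2\}$.

\begin{claim}\label{clm:I}
We have $|I|\ge r-O(\sqrt r)$.
\end{claim}

\begin{proofclaim}
Two hubs of color $i$ are never joined in color $i$, so there is no hub edge inside $B_i$. Every pair inside $B_i$ is therefore exceptional or contained in one set $A_c$. By~\eqref{eq:exc},
\[
2\wt U-O(1)\le\frac{\wt U^2}{r}\le\sum_ib_i^2\le\sum_it_ib_i+O(\sqrt r).
\]
Hence $\sum_i(2-t_i)b_i=O(\sqrt r)$ and $\sum_ib_i^2\le4r+O(\sqrt r)$. The first bound gives $\sum_{i\in I}b_i\ge2r-O(\sqrt r)$, and the claim follows from $|I|\ge(\sum_{i\in I}b_i)^2/\sum_ib_i^2$.
\end{proofclaim}

For $i\in I$, choose a color $\pi(i)$ such that $Z_i=B_i\cap A_{\pi(i)}$ has weight greater than $3/2$. The map $\pi$ is injective because $\wt{A_c}<2$, and $\pi(i)\ne i$ because $A_i\subseteq K_i$. By Claim~\ref{clm:I}, there are $r-O(\sqrt r)$ colors $i\in I$ for which $j=\pi(i)$ also lies in $I$.

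Fix such an $i$. The sets $Z_i\subseteq A_j$ and $Z_j\subseteq A_{\pi(j)}$ lie in different parts, and a hub edge between them must have color $i$ or $j$. Color $j$ is impossible, since the vertices of $Z_i$ are core in color $j$. A vertex of $Z_j$ which is joined to $Z_i$ in color $i$ has degree less than $\mu\le1$ in that color. So the exceptional pairs in $Z_i\times Z_j$ have weight at least $\wt{Z_j}(\wt{Z_i}-1)>3/4$. Summing over $i$ contradicts~\eqref{eq:exc}, as $r\ge C$.
\end{proof}

\section{Sparse cuts and clusters}\label{sec:cuts}

It remains to prove Lemma~\ref{lem:few}. Let $\eps=1/100$. A vertex $v$ is \emph{good} in color $i$ if $v\in K_i$ and $d_i(v,K_i)\ge2-\eps$, and it is \emph{bad} otherwise. We use the same words for slots. A \emph{cluster} of color $i$ is the vertex set of a component of the graph which color $i$ induces on its good vertices.

\begin{lemma}\label{lem:cluster}
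Every cluster has weight at most $10$.
\end{lemma}

\begin{proof}
We work in a single color $i$. If $u$ is good, then its neighbors outside $K_i$ have weight less than $\eps$, and~\eqref{eq:core} gives
\begin{equation}\label{eq:nested}
\wt{N_i(x)\setminus N_i(u)}<\eps\quad\text{for all }x\in N_i(u)\cap K_i .
\end{equation}
Fix a good vertex $u$, and call a good vertex $v$ \emph{close} if $\wt{N_i(u)\cap N_i(v)}\ge1/2$. Note that $u$ is close. Let $v$ be close and let $v'$ be a good neighbor of $v$. By~\eqref{eq:nested}, we have $\wt{N_i(u)\cap N_i(v')}>1/2-\eps>\eps$, so $u$ and $v'$ have a common neighbor $x\in K_i$. Two more applications of~\eqref{eq:nested} give $\wt{N_i(u)\cap N_i(v')}\ge d_i(x)-2\eps\ge1-2\eps$, so $v'$ is close.

Thus every vertex $v$ in the cluster of $u$ is close, and so satisfies $d_i(v,N_i(u)\cap K_i)\ge1/2-\eps$. Since $\int_{N_i(u)\cap K_i}d_i\le4$, the cluster has weight at most $4/(1/2-\eps)<10$.
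\end{proof}

Next we bound one color across an arbitrary cut. For $u\in K_i$, let $\ell_i(u)=d_i(u,V\setminus K_i)$, and note that all the neighbors counted here are light. For $u\notin K_i$, let $\ell_i(u)=0$.

\begin{lemma}\label{lem:cut}
Let $A\subseteq V$ and $\tau=2-2\wt A/N$. For $u\in A$, let $f(u)$ be the weight of the set of vertices outside $A$ joined to $u$ by a core edge of color $i$. Then
\[
\int_Af\le\int_A\Big(\tau-\tfrac12(\tau-f)^2-\tfrac12f\ell_i\Big),
\]
and the inequality is strict unless $f$ is identically zero.
\end{lemma}

\begin{proof}
Put $a=\wt A$ and $\sigma=2-\tau=2a/N$. For $v\notin A$, let $g(v)$ be the weight of the set of vertices in $A$ joined to $v$ by a core edge of color $i$. Let $e=\int_Af=\int_{V\setminus A}g$. For each such edge $uv$ with $u\in A$, the numbers $f(u)$, $\ell_i(u)$ and $g(v)$ are the weights of disjoint subsets of $N_i(u)\cup N_i(v)$, so their sum is less than $2$. Integrating over these edges gives
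\[
\int_A(f^2+f\ell_i)+\int_{V\setminus A}g^2\le2e,
\]
with strict inequality if $e>0$. Substitute $f^2=(\tau-f)^2+2\tau f-\tau^2$ and $g^2\ge2\sigma g-\sigma^2$. Since $\tau+\sigma=2$ and $\tau^2a+\sigma^2(N-a)=2\tau a$, we obtain
\[
\int_A\big((\tau-f)^2+f\ell_i\big)\le2\tau a-2e.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:few}]
Suppose that $\xi\le74L$. Let $\beta_i$ be the weight of the set of bad vertices in color $i$. Choose a color $c$ which minimizes $\beta_c$, and put $\beta=\sum_{i\ne c}\beta_i$, so that $\beta_c\le\beta/(r-1)$.

Partition $V$ into the clusters of color $c$ together with one singleton for each vertex which is bad in color $c$. Let $a(u)$ be the weight of the part containing $u$, and put $\sigma(u)=2a(u)/N$ and $\tau(u)=2-\sigma(u)$. By Lemma~\ref{lem:cluster}, we have $\sigma(u)\le10/(r-1)$. Call an edge \emph{crossing} if its ends lie in different parts, and let $e_i$ be the weight of the crossing edges of color $i$. Then
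\begin{equation}\label{eq:cross}
\sum_ie_i=\int(N-a)=(r-1)\int\tau .
\end{equation}

A crossing edge of color $c$ has a bad end. If that end is a hub, then the other end is light and hence bad. So the edge always has a bad end of degree less than $2$, which gives
\begin{equation}\label{eq:ec}
e_c\le4\beta_c\le\frac{4\beta}{r-1}.
\end{equation}

For $i\ne c$, let $f_i(u)$ be the weight of the set of vertices joined to $u$ by a crossing core edge of color $i$. Define
\[
\varphi_i(u)=\begin{cases}w_i(u)&\text{if $u$ is light in color $i$,}\\[2pt] \frac12\big(\tau(u)-f_i(u)-\ell_i(u)\big)^2&\text{otherwise,}\end{cases}
\qquad\text{and}\qquad\Phi=\sum_{i\ne c}\int\varphi_i .
\]
Note that $\varphi_i\ge0$.

\begin{claim}\label{clm:upper}
We have $\Phi\le44\beta/(r-1)$. The inequality is strict if there is a crossing core edge in a color other than $c$.
\end{claim}

\begin{proofclaim}
Fix $i\ne c$, and let $\Lambda$ be the set of light vertices in color $i$. The edges of color $i$ which are not core edges have weight
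\[
\int_\Lambda(d_i+z_i)+\int\ell_i=\int_\Lambda(2-w_i)+\int\ell_i .
\]
Applying Lemma~\ref{lem:cut} to every part, we get $e_i\le\int\tau-\int\psi$, where
\[
\psi=\tfrac12\tau^2-2+w_i\ \text{ on }\Lambda,\qquad
\psi=\tfrac12(\tau-f_i)^2+\tfrac12f_i\ell_i-\ell_i\ \text{ outside }\Lambda .
\]
On $\Lambda$ we have $\psi\ge\varphi_i-2\sigma$. Outside $\Lambda$ we have $f_i+\ell_i<2$, and so
\[
\psi=\varphi_i+\ell_i\Big(\frac{2-f_i-\ell_i}{2}-\sigma\Big)\ge\varphi_i-\sigma\ell_i .
\]
Since $\wt\Lambda\le\beta_i$ and $\int\ell_i\le2\wt\Lambda$, it follows that
\[
e_i\le\int\tau-\int\varphi_i+\frac{40\beta_i}{r-1}.
\]
This is strict if color $i$ has a crossing core edge. Now sum over $i\ne c$ and use~\eqref{eq:cross} and~\eqref{eq:ec}.
\end{proofclaim}

\begin{claim}\label{clm:lower}
We have $\beta\le\big(\eps(r-1)+O(L)\big)\Phi$.
\end{claim}

\begin{proofclaim}
Throughout this proof we consider only colors $i\ne c$. Note that $\tau\ge2-\eps/4$.

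A hub slot has $\varphi_i=\tau^2/2\ge1$, so the hub slots have weight at most $\Phi$. Next, the first inequality in~\eqref{eq:light} gives $\sum_{i\ne c}\int\ell_i\le2L\Phi$. A bad core slot has $f_i<2-\eps$, so it satisfies $\ell_i\ge\eps/4$ or $\varphi_i\ge\eps^2/8$. Hence the bad core slots have weight $O(L\Phi)$.

It remains to bound the light slots. Let $X'$ be the set of vertices which are hubs in a color other than $c$. Then $\wt{X'}\le\min\{\Phi,74L\}$, and $\sum_{i\ne c}z_i(u)\le\wt{X'}$ for every $u$. By the second inequality in~\eqref{eq:light}, the light slots at vertices of $X'$ have weight at most $L\Phi+\wt{X'}^2\le75L\Phi$. Therefore, if $k(x)$ is the number of colors $i\neq c$ in which $x$ is bad, then
\[
\int_{X'}k=O(L\Phi).
\]
For $x\in X'$, let $D(x)$ be the sum of $d_i(x)$ over the colors $i\ne c$ in which $x$ is a hub. Since $x$ has degree at least $2-\eps$ in each color in which it is good,
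\[
D(x)\le2(r-1)-(2-\eps)\big(r-1-k(x)\big)\le\eps(r-1)+2k(x).
\]
Using~\eqref{eq:light} once more, we see that the weight of all light slots is at most
\[
L\Phi+\sum_{i\ne c}\int z_i=L\Phi+\int_{X'}D\le\eps(r-1)\Phi+O(L\Phi).\qedhere
\]
\end{proofclaim}

The two claims give $\Phi\le(44\eps+O(L/r))\Phi\le\Phi/2$, because $r\ge CL$. So $\Phi=0$, and hence $\beta=0$ and $\beta_c=0$. Thus every slot is good, every edge is a core edge, and $e_c=0$. Since each part has weight at most $10<N$, there is a crossing edge, and its color is not $c$. The inequality in Claim~\ref{clm:upper} is then strict and reads $0<0$, a contradiction.
\end{proof}

\section{Fractional-random colorings}\label{sec:bip}

Let $R_r^{\rm bip}(H)$ be the least $k$ such that every $r$-coloring of $K_{k,k}$ contains a monochromatic copy of $H$. Alongside~\eqref{eq:BDO}, it is proved in~\cite{BDO} that
\[
(2r-4)n+1\le R_r^{\rm bip}(S_{n,n})\le\big(2r-3+2/r+O(1/r^2)\big)n .
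\]
We reduce this gap to $O(n/r)$ for large $n$. As in~\cite{DL}, we replace each pair of classes by a random graph with prescribed densities, so that the degrees can be read off from the densities.

\begin{proposition}
For every fixed $r\ge3$, we have $R_r^{\rm bip}(S_{n,n})\ge(2r-3-o(1))n$.
\end{proposition}

\begin{proof}
Fix $\delta\in(0,1)$, and let $k$ be the largest multiple of $r(r-1)$ not exceeding $(2r-3-\delta)n$. Split one side of $K_{k,k}$ into equal classes $U_I$, indexed by the two-element sets $I$ of colors. Split the other side into equal classes $V_j$, indexed by the colors. Put $\rho=r/(2r-3)\le1$. We color the edges between $U_I$ and $V_j$ independently as follows. If $j\in I$, use the other color in $I$. If $j\notin I$, use color $j$ with probability $\rho$ and each color in $I$ with probability $(1-\rho)/2$.

In a color $j\notin I$, the expected number of neighbors of a vertex of $U_I$ is $\rho k/r=k/(2r-3)$. In a color $i\ne j$, the expected number of neighbors of a vertex of $V_j$ is
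\[
\frac{k}{\binom r2}\left(1+\frac{(r-2)(1-\rho)}2\right)=\frac{k}{2r-3}.
\]
By Chernoff's bound, for large $n$ there is an outcome in which all of these numbers are at most $n$. An edge between $U_I$ and $V_j$ has a color which is outside $I$ or different from $j$. So one of its ends has at most $n$ neighbors in that color, and the edge is not the central edge of a monochromatic $S_{n,n}$.
\end{proof}

\end{document}
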